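\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}

\title{A characterization of the $m$-vectors of neighborly polytopes and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m_i$ denote the number of missing $i$-faces of a simplicial complex. For a neighborly $2k$-sphere with $n$ vertices, every $m_i$ other than $m_{k+1}$ is determined by $n$ and $k$, and $m_{k+1}\le g_k=\binom{n-k-3}{k}$. We find all possible values of $m_{k+1}$ for all $k$ and $n$. If $n\ge 2k+5$, they are the integers from $0$ to $g_k$ other than $g_k-1$, and each is attained by a polytope. This proves a conjecture of Novik and Zheng in a stronger form and solves Kalai's problem on missing faces for neighborly polytopes and spheres. We also show that an arbitrary simplicial $2k$-sphere is either $k$-stacked or satisfies $m_{k+1}\le g_k-2$.
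\end{abstract}

\section{Introduction}

The inclusion-minimal non-faces of a simplicial complex are called its missing faces, and $m_i$ denotes the number of those with $i+1$ elements. The $g$-theorem describes the $f$-vectors of all simplicial polytopes and spheres. No such description is known for the $m$-vectors $(m_1,m_2,\dots)$, and Kalai \cite[Problem 19.5.42]{Kalai} asked for one. Sharp upper bounds are due to Nagel \cite{Nagel}. For a $2k$-sphere they include $m_{k+1}\le g_k$, and Murai, Novik, and Zheng \cite{MNZ} showed that $k$-stacked spheres attain this bound.

For neighborly spheres, the problem was taken up by Novik and Zheng \cite{NZ}. In odd dimensions the $m$-vector of a neighborly sphere depends only on the dimension and the number of vertices. For a neighborly $2k$-sphere with $n$ vertices, the only undetermined entry is $m_{k+1}$. Novik and Zheng settled the case $k=1$. For $k=2$ and $n\ge9$ they realized every value from $0$ to $g_2$ except $g_2-1$ by a PL sphere. They also constructed polytopes with $m_{k+1}=0$ for odd $k$ and for $k=2$, asked whether this value occurs for even $k\ge4$ \cite[Question 7.11]{NZ}, and made the following conjecture.

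\begin{conjecture}[{\cite[Conjecture 6.9]{NZ}}]\label{conj}
No neighborly $2k$-sphere with $n$ vertices has $m_{k+1}=\binom{n-k-3}{k}-1$. If $n$ is large enough, all other integers between $0$ and $\binom{n-k-3}{k}$ occur.
\end{conjecture}

Their later papers \cite{NZ1,NZ2} treat spheres with $g_k=1$ and lower bounds on the $g$-numbers of spheres without large missing faces. To our knowledge, the first part of the conjecture has remained open for every $k\ge2$, and the second for every $k\ge3$. We prove both parts, with the exact range of $n$ and with polytopes in place of spheres.

\begin{theorem}\label{main}
Let $k\ge1$, $n\ge 2k+3$, and $g=\binom{n-k-3}{k}$. For an integer $m$, the following are equivalent.
\begin{enumerate}
\item Some neighborly simplicial $(2k+1)$-polytope with $n$ vertices has $m_{k+1}=m$.
\item Some neighborly simplicial $2k$-sphere with $n$ vertices has $m_{k+1}=m$.
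\item $0\le m\le g$ and $m\ne g-1$; in addition, if $n=2k+4$, then $g-m$ is even.
\end{enumerate}
\end{theorem}

Two parts of the proof are of independent interest.
\begin{itemize}
\item The inequality $m_{k+1}\neq g_k-1$ holds for all simplicial $2k$-spheres, neighborly or not. Moreover, $m_{k+1}=g_k$ holds only for $k$-stacked spheres; see Theorem \ref{gap}. The latter statement supplies the middle case missing from the characterization of $k$-stacked spheres in \cite[Corollary 1.4]{MNZ}.
\item For every even $k\ge2$ and $n\ge2k+5$, there is a neighborly $(2k+1)$-polytope with $n$ vertices whose missing faces all have dimension $k$; see Theorem \ref{zero}. This answers \cite[Question 7.11]{NZ} and completes the case $d=2k+1$ of \cite[Question 4.8]{NZ}. The analogous fact for generic Artinian Gorenstein algebras was proved in \cite{BDDR}.
\end{itemize}

The restrictions come from expressing $g_k-m_{k+1}$ through commutators of multiplication operators. Such commutators are familiar from the work of Strassen \cite{Strassen} and Mourrain \cite{Mourrain}, and their skew-symmetry was used by Ottaviani \cite{Ottaviani}. The examples come from shadow boundaries of cyclic polytopes, as in the construction of Billera and Lee \cite{BL}. We build them two vertices at a time, in the spirit of the sewing constructions of Shemer \cite{Shemer} and Padrol \cite{Padrol}, and we keep track of them by separated sets, as is done for triangulations of cyclic polytopes in \cite{OT,Williams}.

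Section 2 collects background, and Section 3 proves the restrictions. Section 4 develops the tools for the constructions. Section 5 realizes all admissible values except $m=0$ for even $k$. Section 6 treats that case and completes the proof of Theorem \ref{main}.

\section{Review of spheres and cyclic polytopes}

We use the terminology of \cite{NZ}. A complex is \emph{$k$-neighborly} if any $k$ of its vertices form a face, and a $2k$-sphere is \emph{neighborly} if it is $k$-neighborly. A $2k$-sphere is \emph{$k$-stacked} if it is the boundary of an $\R$-homology ball with the same $k$-skeleton. We write $g_i=h_i-h_{i-1}$. A neighborly $2k$-sphere with $n\ge2k+3$ vertices has $g_k=\binom{n-k-3}{k}$, and the cyclic polytope $C(2k+1,n)$ has $m_{k+1}=g_k$; see \cite[Sections 1 and 3]{NZ}. We allow the void complex, which has no faces, and we allow a complex to omit some elements of its ground set.

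We need the algebraic $g$-theorem \cite{Adiprasito,PP,KX}; see also \cite[Section 2.2]{MNZ} for the following formulation.

\begin{theorem}\label{lefschetz}
Let $\Delta$ be a simplicial $2k$-sphere with Stanley--Reisner ideal $I\subset R=\R[x_v:v\in V(\Delta)]$. There are linear forms $\Theta=(\theta_1,\dots,\theta_{2k+1})$ and $\ell$ with the following properties. The sequence $\Theta$ is regular on $R/I$, the ring $A=R/(I+(\Theta))$ is a Poincar\'e duality algebra with $\dim A_i=h_i$, and $\ell:A_i\to A_{i+1}$ is injective for $i<k$ and bijective for $i=k$.
\end{theorem}

Let $s\ge0$, and let $V$ be an interval of at least $2s+2$ integers, viewed as a cycle. A \emph{pair} consists of two cyclically consecutive elements, and a subset of $V$ is \emph{separated} if it contains no pair. Let $\Sigma_s(V)$ be the complex whose facets are the unions of $s$ disjoint pairs. In particular, $\Sigma_0(V)=\{\emptyset\}$. By Gale's evenness condition, $\Sigma_s(V)=\partial C(2s,|V|)$, and its missing faces are exactly the separated $(s+1)$-sets (cf.~\cite[Section 2]{OT}). A facet is \emph{wrapping} if one of its $s$ pairs is $\{\max V,\min V\}$, and \emph{straight} otherwise.

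If $A$ is a separated $s$-set, then every facet containing $A$ is obtained by matching each element of $A$ with one of its two neighbors. The two extreme choices are
\[
A_L=A\cup(A-1)\qquad\text{and}\qquad A_R=A\cup(A+1).
\]

\section{The gap below the upper bound}

This section is devoted to the following result. The inequality $m_{k+1}\le g_k$ and the ``if'' direction of part 3 are known \cite{Nagel,MNZ}. Part 2 is related to the Buchsbaum--Eisenbud theorem \cite{BE}.

\begin{theorem}\label{gap}
Let $k\ge1$, and let $\Delta$ be a simplicial $2k$-sphere with $n$ vertices. Then
\begin{enumerate}
\item $m_{k+1}\le g_k$ and $m_{k+1}\ne g_k-1$;
\item if $n=2k+4$, then $g_k-m_{k+1}$ is even;
\item $m_{k+1}=g_k$ if and only if $\Delta$ is $k$-stacked.
\end{enumerate}
\end{theorem}

Keep the notation of Theorem \ref{lefschetz}, and let $J\subseteq I$ be the ideal generated by the elements of $I$ of degree at most $k+1$. Write $\bar R=R/(\Theta)$ as $\R[y_0,\dots,y_r]$, where $y_0=\ell$ and $r=n-2k-2$. Define $M_i:A_k\to A_k$ by $\ell M_ia=y_ia$, so that $M_0$ is the identity. Let $C\subseteq A_k$ be the sum of the images of the commutators $[M_i,M_j]$ for $1\le i<j\le r$.

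\begin{lemma}\label{comm}
The space $W=\big(R/(J+(\Theta))\big)_{k+2}$ is isomorphic to $A_k/C$ by a map that sends $\ell^2a$ to the class of $a$. Consequently, $g_k-m_{k+1}=\dim C$.
\end{lemma}

\begin{proof}
The Koszul sequence $\bigwedge^2\bar R_1\otimes\bar R_k\to\bar R_1\otimes\bar R_{k+1}\to\bar R_{k+2}\to0$ is exact, and $J_{k+2}=R_1I_{k+1}$. Hence $W$ is the quotient of $\bar R_1\otimes A_{k+1}$ by the span of the elements
\[
\rho_{ij}(a)=y_i\otimes \ell M_ja-y_j\otimes \ell M_ia\qquad(a\in A_k).
\]
The map $\bar R_1\otimes A_{k+1}\to A_k$ given by $y_i\otimes\ell a\mapsto M_ia$ is onto, and its kernel is spanned by the elements $\rho_{i0}(a)$. It sends $\rho_{ij}(a)$ to $[M_i,M_j]a$. This gives the isomorphism.

Since $\Theta$ is regular on $R/I$, the ideal $I$ and its image in $\bar R$ have the same number of minimal generators in each degree. Thus $\dim W=h_{k+2}+m_{k+1}=h_{k-1}+m_{k+1}$. On the other hand, $\dim W=h_k-\dim C$.
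\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The symmetric bilinear form $\langle a,b\rangle=\ell ab\in A_{2k+1}\cong\R$ on $A_k$ is nondegenerate. Each $M_i$ is self-adjoint, because $\langle M_ia,b\rangle=y_iab$. Each commutator is therefore skew-adjoint and has even rank. It follows that $\dim C\ne1$. If $n=2k+4$, there is only one commutator, so $\dim C$ is even. Parts 1 and 2 now follow from Lemma \ref{comm}.

For part 3, we must show that $C=0$ implies that $\Delta$ is $k$-stacked. We adapt the strategy of Murai and Nevo \cite{MN}. Let $B$ be the complex with Stanley--Reisner ideal $J$. It contains $\Delta$ and has the same $k$-skeleton.

We first show that $R/J$ is Cohen--Macaulay. Put $\theta_{2k+2}=\ell$ and $J_i=J+(\theta_1,\dots,\theta_i)$. Multiplication by $\theta_{i+1}$ on $R/J_i$ is injective on elements of degree at most $k+1$. For $i\le 2k$, this holds because $R/J_i$ agrees in these degrees with its quotient $R/(I+(\theta_1,\dots,\theta_i))$, on which $\theta_{i+1}$ is injective. For $i=2k+1$, it follows from Theorem \ref{lefschetz} and Lemma \ref{comm}. Also, $(R/J_{2k+2})_{k+1}=0$.

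By the Bayer--Stillman criterion \cite[Theorem 1.10]{BS}, an ideal generated in degrees at most $e$ is $e$-regular if there is a sequence of linear forms, each injective in degree $e$ modulo the ideal and the preceding forms, such that the final quotient vanishes in degree $e$. Hence $\reg R/J_i\le k$ for all $i$. Let $U$ be the kernel of $\theta_{i+1}$ on $R/J_i$. The exact sequence
\[
0\to U(-1)\to (R/J_i)(-1)\to R/J_i\to R/J_{i+1}\to0
\]
gives $\reg U\le k+1$. So $U$ is generated in degrees in which it vanishes, and $U=0$. Thus $R/J$ is Cohen--Macaulay of dimension $2k+2$, with Hilbert series $g(\tau)/(1-\tau)^{2k+2}$, where $g(\tau)=\sum_{i\le k}g_i\tau^i$.

Next we identify the canonical module $\omega$ of $R/J$; see \cite[Chapters 3--5]{BH} for the facts used. The sequence $0\to I/J\to R/J\to R/I\to0$ shows that $I/J$ is Cohen--Macaulay of dimension $2k+2$. By the Dehn--Sommerville relations, its Hilbert series is $\tau^{2k+2}g(1/\tau)/(1-\tau)^{2k+2}$, which is also that of $\omega$. Hence its canonical dual $D$ is Cohen--Macaulay and has the same Hilbert series as $R/J$. In particular, $D$ is generated in degrees at most $k$. Dualizing the sequence gives a $\Z^n$-graded exact sequence
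\[
0\to\omega\to D\to R/I\to0,
\]
and $\omega$ vanishes in degrees at most $k+1$. So $D$ is generated by one element of multidegree zero. Since $J$ annihilates $D$, comparing Hilbert series gives $D\cong R/J$. Therefore $\omega\cong I/J$ as $\Z^n$-graded modules.

By Hochster's formula, the top reduced Betti number of the link of a face $F$ of $B$ is the dimension of $\omega$ in the multidegree of $\prod_{v\in F}x_v$. This dimension is $0$ if $F\in\Delta$ and $1$ otherwise. The lower Betti numbers vanish by Reisner's theorem. Thus $B$ is a homology ball with boundary $\Delta$.
\end{proof}

\section{Equators of cyclic polytopes}

From now on, $r\ge2$ is an integer, and $\Sigma=\Sigma_s(V)$ with $|V|=2s+r$.

\subsection{Signings}

\begin{definition}
A \emph{signing} $\eps$ of $\Sigma$ assigns a sign to each facet. Let $K^+$ and $K^-$ be the complexes generated by the positive and the negative facets. The \emph{equator} of $\eps$ is $\Delta=K^+\cap K^-$. A face is \emph{positive} if it lies in $K^+\setminus K^-$, and \emph{negative} if it lies in $K^-\setminus K^+$. Let $m(\eps)$ be the number of missing faces of $\Delta$ of size $s+1$, and let $\mu(\eps)$ be the number of those that belong to $\Sigma$.
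\end{definition}

Fix real numbers $t_v$, $v\in V$, that increase strictly with $v$; we call them \emph{nodes}. Let $E_s$ be either the space of polynomials of degree at most $2s$ or the space of trigonometric polynomials of degree at most $s$. In the second case, assume that the nodes lie in an interval of length less than $2\pi$. For each facet $F$ of $\Sigma$ there is a function $p_F\in E_s$, unique up to a positive factor, that vanishes at $t_v$ for $v\in F$ and is positive at all other nodes.

\begin{lemma}\label{section}
Let $s\ge1$, and let $z$ be a linear functional on $E_s$ that vanishes on $E_{s-1}$ but not on any $p_F$. Give each facet $F$ the sign of $z(p_F)$. Then the equator $\Delta$ is the boundary complex of a simplicial $(2s-1)$-polytope, and it contains $\Sigma_{s-1}(V)$. In particular, $\Delta$ contains all $(s-1)$-subsets of $V$.
\end{lemma}

\begin{proof}
The functions in $E_s$ that are nonnegative at all nodes form a cone over the simple polytope dual to $C(2s,|V|)$. The face of this cone corresponding to $S\in\Sigma$ is spanned by the $p_F$ with $F\supseteq S$. The hyperplane $\ker z$ contains no extreme ray, and it meets this face nontrivially if and only if $S\in\Delta$. If $G$ is a facet of $\Sigma_{s-1}(V)$, then $p_G\in E_{s-1}\subseteq\ker z$, so $G\in\Delta$. Thus $\ker z$ cuts out a cone over a simple $(2s-1)$-polytope, and the dual of that polytope has boundary complex $\Delta$.
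\end{proof}

\begin{definition}
Write $t(F)=\sum_{v\in F}t_v$, and let $\lambda$ be a real number different from $t(F)$ for all facets $F$. The \emph{threshold signing} with nodes $t$ and threshold $\lambda$ gives a straight facet $F$ the sign of $t(F)-\lambda$, and a wrapping facet $F$ the sign of $\lambda-t(F)$.
\end{definition}

For ordinary polynomials, $p_F(\tau)=\pm\prod_{v\in F}(\tau-t_v)$, with the plus sign exactly when $F$ is straight. So for $s\ge1$ a threshold signing arises as in Lemma \ref{section} from the functional $z(\sum a_j\tau^j)=-a_{2s-1}-\lambda a_{2s}$. In particular, if $s=k+1\ge2$, its equator is the boundary of a neighborly $(2k+1)$-polytope with $2k+2+r$ vertices and $m_{k+1}=m(\eps)$. If $s=0$, the equator is void and $m(\eps)=\mu(\eps)=0$.

\subsection{Adding two vertices}

Let $\eps$ be a threshold signing of $\Sigma$, and let $x,y$ be two new vertices. A $2s$-sphere $\Gamma$ on the ground set $V\cup\{x,y\}$ is \emph{built over} $\eps$ if, for all $S\subseteq V$,
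\[
S\cup x\in\Gamma\iff S\in K^-,\qquad S\cup y\in\Gamma\iff S\in K^+,\qquad S\cup\{x,y\}\in\Gamma\iff S\in\Delta .
\]
Such a sphere contains $\Sigma$, and it is $s$-neighborly by Lemma \ref{section}. For a separated $(s+1)$-set $A\subseteq V$, let $c(A)\in\{0,1,2\}$ be the number of signs that do not occur as the sign of an $s$-subset of $A$.

\begin{lemma}\label{count}
If $\Gamma$ is built over $\eps$, then its missing faces of size $s+2$ are the following.
\begin{enumerate}
\item The sets $A\cup x$ (resp.~$A\cup y$), where $A$ is a positive (resp.~negative) face of $\Sigma$ of size $s+1$ that is a missing face of $\Delta$.
\item The sets $A\cup x$ (resp.~$A\cup y$), where $A\in\Gamma$ is a separated $(s+1)$-subset of $V$ with no positive (resp.~negative) $s$-subset.
\end{enumerate}
Hence, with the sum taken over the separated $(s+1)$-subsets of $V$ that belong to $\Gamma$,
\begin{equation}\label{formula}
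m_{s+1}(\Gamma)=\mu(\eps)+\sum_A c(A).
\end{equation}
\end{lemma}

\begin{proof}
No missing face of size $s+2$ contains both $x$ and $y$, because $\Delta=K^+\cap K^-$. For an $(s+1)$-set $A\subseteq V$, the set $A\cup x$ is a missing face if and only if $A\in\Gamma$ and $A$ is a missing face of $K^-$. If $A\in\Sigma$, this is the condition in part 1. Otherwise $A$ is separated, and this is the condition in part 2. The same argument applies to $y$.

It remains to rule out a missing face $F\subseteq V$ of size $s+2$. If $s=0$, then $\Gamma$ has only one vertex in $V$, so there is none. Let $s\ge1$. By Alexander duality, the induced subcomplex $X$ on the complement of $F$ would have $\tilde H_{s-1}(X)\neq0$. The stars of $x$ and $y$ in $X$ intersect in the star of the edge $xy$, so their union is acyclic. This union contains every face of $X$ of size at most $s$, since all $s$-subsets of $V$ lie in $\Sigma=K^+\cup K^-$. Hence $\tilde H_{s-1}(X)=0$, a contradiction.
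\end{proof}

We give two ways of building a polytopal sphere over $\eps$. The first produces another threshold signing, so it can be iterated.

Label $V=[1,N]$, put $x=0$ and $y=N+1$, and let $V'=[0,N+1]$. Let $\B$ be the family of separated $(s+1)$-subsets of $[2,N]$. The sets $B_L$ with $B\in\B$ are exactly the facets of $\Sigma'=\Sigma_{s+1}(V')$ that avoid $x$ and $y$. Choose any $\lambda'$ different from all the numbers $t(B_L)$, and put
\[
\I=\{B\in\B: t(B_L)<\lambda'\}.
\]
Let $t_x=-M$ and $t_y=M+\lambda'-\lambda$, where $M$ is sufficiently large. We call the threshold signing $\eps'$ of $\Sigma'$ with these nodes and threshold $\lambda'$ the \emph{extension of $\eps$ with lower set $\I$}. Its associated complexes are denoted $K'^{\pm}$ and $\Delta'$.

\begin{lemma}\label{ext}
The equator $\Delta'$ is built over $\eps$. In addition, the following hold.
\begin{enumerate}
\item Let $S\in\Sigma$. Then $S\cup x\in K'^-$, and $S\cup x$ is negative if and only if $S$ is positive. Likewise, $S\cup y\in K'^+$, and $S\cup y$ is positive if and only if $S$ is negative.
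\item Let $A$ be a separated $(s+1)$-subset of $V$. Then $A\in K'^-$ if and only if $1\in A$ or $A\in\I$. Likewise, $A\in K'^+$ if and only if $N\in A$ or $A+1\notin\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The facets of $\Sigma'$ containing both $x$ and $y$ are the sets $G\cup\{x,y\}$ with $G$ a facet of $\Sigma$. Such a facet is wrapping exactly when $G$ is straight. Since $t_x+t_y=\lambda'-\lambda$, its sign is opposite to that of $G$. All other facets are straight. As $M$ is large, those containing $x$ but not $y$ are negative, and those containing $y$ but not $x$ are positive.

It follows that $S\cup x\in K'^+$ if and only if $S\in K^-$, and that $S\cup\{x,y\}\in K'^{\pm}$ if and only if $S\in K^{\mp}$. For a facet $G$ of $\Sigma$, the ridge $G\cup x$ lies in two facets of $\Sigma'$, and one of them avoids $y$. Hence $S\cup x\in K'^-$ for all $S\in\Sigma$. Together with the symmetric statements for $y$, this proves the first assertion and part 1.

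In part 2, all facets of $\Sigma'$ containing $A$ are straight. Among them, $t(F)$ is smallest for $A_L$ and largest for $A_R=(A+1)_L$. So $A\in K'^-$ if and only if $A_L$ is negative, and $A\in K'^+$ if and only if $A_R$ is positive.
\end{proof}

The second construction is more flexible, and we use it only as a last step.

\begin{lemma}\label{regular}
Let $s\ge1$, and let $T$ be a regular triangulation of the cyclic $2s$-polytope with vertices $(t_v,t_v^2,\dots,t_v^{2s})$, $v\in V$. Then
\[
\Gamma=T\cup(K^-*x)\cup(K^+*y)\cup(\Delta*\overline{xy})
\]
is the boundary complex of a simplicial $(2s+1)$-polytope. It is built over $\eps$, and its faces contained in $V$ are those of $T$.
\end{lemma}

\begin{proof}
Only polytopality needs proof. By regularity, there are heights $\eta_v$ and, for each facet $\sigma$ of $T$, a polynomial $q_\sigma\in E_s$ such that $q_\sigma(t_v)+\eta_v\ge0$ for all $v$, with equality exactly for $v\in\sigma$. Let $z$ be the functional that defines $\eps$. For small $\delta>0$, define functionals on $E_s\oplus\R$ by
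\[
\phi_v(p,\xi)=p(t_v)+\delta\eta_v\xi,\qquad \phi_x(p,\xi)=\xi+z(p),\qquad \phi_y(p,\xi)=\xi-z(p).
\]
They are all positive at $(1,1)$, so after rescaling they form a point configuration in an affine space of dimension $2s+1$.

For each facet of $\Gamma$, the corresponding functionals are linearly independent, even at $\delta=0$. We exhibit a vector at which they vanish while all the other functionals are positive.
\begin{itemize}
\item For a facet $\sigma$ of $T$, take $(\delta q_\sigma,1)$.
\item For $(F\cap F')\cup\{x,y\}$, where $F$ and $F'$ are adjacent facets of $\Sigma$ of opposite signs, take $(p,0)$, where $p\in\ker z$ is a positive combination of $p_F$ and $p_{F'}$.
\item For $F\cup x$ with $F$ negative, or $F\cup y$ with $F$ positive, the vector $(p_F,|z(p_F)|)$ works at $\delta=0$. By linear independence, a nearby vector works for small $\delta$.
\end{itemize}
So every facet of $\Gamma$ is a facet of the convex hull. Every ridge of $\Gamma$ lies in two facets of $\Gamma$, and the dual graph of a polytope is connected. Hence the convex hull has no other facets.
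\end{proof}

\section{Polytopes with a prescribed number of missing faces}

Fix $r\ge2$, and put
\[
G_{-1}=0,\qquad G_k=\binom{k+r-1}{k}\quad(k\ge0),\qquad \nu_k=\binom{k+r-3}{k-1}\quad(k\ge1).
\]
Thus $G_k=\binom{n-k-3}{k}$ for $n=2k+2+r$. We construct our polytopes by an induction that raises $k$ by two. The property it maintains is the following.

\begin{definition}
A threshold signing $\eps$ of $\Sigma_s(V)$ is \emph{good} if every separated $(s+1)$-subset of $V$ has a positive $s$-subset. For $k\ge-1$, let $\M_k$ be the set of values $m(\eps)$, where $\eps$ ranges over the good signings with $s=k+1$ and $|V|=2s+r$.
\end{definition}

If $\eps$ is good, then no separated $(s+1)$-set is a missing face of its equator, and so $m(\eps)=\mu(\eps)$.

\begin{lemma}\label{twostep}
Let $\eps$ be a good signing of $\Sigma_s([1,N])$. Let $\eps'$ be its extension with lower set $\I$, and let $\eps''$ be the extension of $\eps'$ with empty lower set. Then $\eps''$ is good, and
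\[
m(\eps'')=m(\eps)+|\I|+|\I^*|,
\]
where $\I^*$ consists of the sets $B\in\I$ that contain $N$ and have no negative $s$-subset.
\end{lemma}

\begin{proof}
The ground sets of $\eps'$ and $\eps''$ are $V'=[0,N+1]$ and $V''=[-1,N+2]$. Apply Lemma \ref{ext}(2) to the second extension. It shows that a separated $(s+2)$-subset of $V'$ lies in the equator $\Delta''$ if it contains $0$, and is positive for $\eps''$ otherwise.

Let $F$ be a separated $(s+3)$-subset of $V''$. If $F$ has at most one element in $\{-1,0,N+2\}$, then it has an $(s+2)$-subset in $[1,N+1]$, and this subset is positive. Otherwise $F=B\cup\{0,N+2\}$ with $B\in\B$. Let $S$ be an $s$-subset of $B$ that is positive for $\eps$. By Lemma \ref{ext}(1), $S\cup0$ is negative for $\eps'$, and so $S\cup\{0,N+2\}$ is positive for $\eps''$. Thus $\eps''$ is good.

Next we compute $\mu(\eps')$ by applying Lemma \ref{count} to $\Delta'$. The missing faces of the first type all lie in $\Sigma'$, and there are $\mu(\eps)=m(\eps)$ of them. Since $\eps$ is good, those of the second type have the form $A\cup(N+1)$. Such a set lies in $\Sigma'$ if and only if it is not separated in $V'$, that is, if and only if $N\in A$. In that case $1\notin A$, so $A\in\Delta'$ if and only if $A\in\I$. Therefore $\mu(\eps')=m(\eps)+|\I^*|$.

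Finally, apply \eqref{formula} to $\Delta''$, which is built over $\eps'$. The sum runs over the sets $B\cup0$ with $B\in\B$. As we saw above, each of them has an $(s+1)$-subset that is negative for $\eps'$. By Lemma \ref{ext}, its $(s+1)$-subsets containing $0$ are not positive, and $B$ is positive if and only if $B\notin\I$. Hence
\begin{equation}\label{cvalue}
c(B\cup0)=1\ \text{ if }B\in\I,\qquad c(B\cup0)=0\ \text{ if }B\notin\I .
\end{equation}
So the sum equals $|\I|$.
\end{proof}

The \emph{standard signing} of $\Sigma_s([1,N])$ is the threshold signing with $t_v=2^v$ and $\lambda=-1$. Its straight facets are positive and its wrapping facets are negative. It is good: a separated $(s+1)$-set has an $s$-subset avoiding $1$ and $N$, and such a subset lies only in straight facets. For $s\ge1$, its equator is $\partial C(2s-1,N)$ by Gale's evenness condition. Hence the standard signing has $m(\eps)=G_{s-1}$; this also holds for $s=0$ and $s=1$, by inspection. In particular, $0\in\M_{-1}$ and $1\in\M_0$.

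\begin{proposition}\label{values}
Let $k\ge1$.
\begin{enumerate}
\item If $r=2$, then $\M_k$ contains every $m$ with $0\le m\le G_k$ and $G_k-m$ even.
\item If $r\ge3$, then $\M_k$ contains every $m$ with $0\le m\le G_k$, except possibly the numbers $G_k-2i-1$ with $0\le i<\nu_k$ and, when $k$ is even, the number $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s=k-1$ and $N=2s+r$. First apply Lemma \ref{twostep} to the standard signing. An $s$-subset $S$ of a member of $\B$ lies in the straight facet $S_L$, so it is not negative. Hence $\I^*=\{B\in\I:N\in B\}$. The family $\B$ has $\binom{k+r-2}{k}$ members, of which $\nu_k$ contain $N$, and Pascal's rule gives $G_{k-2}+|\B|+\nu_k=G_k$. The numbers $t(B_L)$ are distinct, and the $\nu_k$ largest come from the sets containing $N$. As $\lambda'$ increases, the members of $\B$ therefore enter $\I$ one at a time. Each of the last $\nu_k$ raises $m(\eps'')$ by $2$, and each earlier one raises it by $1$. Thus $\M_k$ contains
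\begin{equation}\label{block}
G_{k-2},\ G_{k-2}+1,\ \dots,\ G_k-2\nu_k\qquad\text{and}\qquad G_k-2i\quad(0\le i\le \nu_k).
\end{equation}

Now apply Lemma \ref{twostep} to an arbitrary good signing. Taking $\I=\emptyset$ shows that $\M_{k-2}\subseteq\M_k$. We may also let $\I$ consist of the single set $\{2,4,\dots,2s+2\}$, since this set is the unique minimizer of $t(B_L)$. If $r\ge3$, it does not contain $N$, and so $\M_{k-2}+1\subseteq\M_k$.

For $r=2$ we have $G_k=k+1$, and part 1 follows by induction. Let $r\ge3$, and put $e=0$ if $k$ is odd and $e=1$ if $k$ is even. For every $m\in[e,G_{k-2}]$, the set $\M_{k-2}$ contains $m$ or $m-1$. Indeed, this is clear for $k\le2$, and it follows from the inductive hypothesis for $k>2$. Hence $[e,G_{k-2}]\subseteq\M_k$, and \eqref{block} completes the proof.
\end{proof}

The odd gaps near the top, other than the forbidden value $G_k-1$, are filled by a single flip.

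\begin{proposition}\label{odd}
Let $r\ge3$ and $1\le i<\nu_k$. Then there is a neighborly $(2k+1)$-polytope with $2k+2+r$ vertices and $m_{k+1}=G_k-2i-1$.
\end{proposition}

\begin{proof}
Let $s=k-1$ and $N=2s+r$. Let $\eps'$ be the extension of the standard signing whose lower set $\I$ omits exactly the $i$ members of $\B$ with the largest values of $t(B_L)$. All omitted sets contain $N$. The sphere $\Delta''$ of Lemma \ref{twostep} is built over $\eps'$ and has $m_{k+1}=G_k-2i$. The separated $(k+1)$-subsets of $V'=[0,N+1]$ that it contains are the sets $B\cup0$ with $B\in\B$. Put
\[
B_0=\{r-1,r+1,\dots,N-1\},\qquad A_0=B_0\cup0,\qquad A_1=\{r-2,r,\dots,N\}.
\]

We claim that the cyclic $2k$-polytope on $V'$ has a regular triangulation whose separated $(k+1)$-sets are those of $\Delta''$, with $A_0$ replaced by $A_1$. The sets $A_0$ and $A_1$ interlace, so they form the Radon partition of the $2k+2$ points of $Z=\{0\}\cup[r-2,N]$. The convex hull of $Z$ has the two regular triangulations $\overline{A_0}*\partial\overline{A_1}$ and $\partial\overline{A_0}*\overline{A_1}$. Extend them to triangulations $T_0$ and $T_1$ by placing the points $N+1,r-3,r-4,\dots,1$ in this order. Placing preserves regularity \cite[Section 4.3]{DRS}.

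Each new point is inserted next to $0$ in the cyclic order, so it is beyond only facets that contain $0$. Hence $T_0$ is the cone with apex $0$ over the boundary facets that avoid $0$. Its separated $(k+1)$-sets are exactly the sets $B\cup0$, because $B$ lies in the facet $B_L$. The triangulation $T_1$ differs from $T_0$ only by the flip on $Z$, which among the $(k+1)$-sets removes $A_0$ and adds $A_1$. This proves the claim.

Apply Lemma \ref{regular} to $\eps'$ and $T_1$. By \eqref{formula}, the resulting neighborly polytope has
\[
m_{k+1}=G_k-2i-c(A_0)+c(A_1).
\]
Since $N\notin B_0$, we have $B_0\in\I$, and so $c(A_0)=1$ by \eqref{cvalue}. The set $A_1$ contains both $B_0+1$ and $B_0-1$. The first maximizes $t(B_L)$ over $\B$, so it is not in $\I$, and it is positive by Lemma \ref{ext}(2). The second is negative by the same lemma, because it avoids $N$ and $B_0\in\I$. Thus $c(A_1)=0$.
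\end{proof}

\section{Neighborly $(2k+1)$-polytopes with $m_{k+1}=0$ for even $k$}

One value remains. To reach it, we use nodes that are almost evenly spaced on a circle.

\begin{theorem}\label{zero}
For every even $k\ge2$ and every $n\ge2k+5$, there is a neighborly simplicial $(2k+1)$-polytope with $n$ vertices and $m_{k+1}=0$.
\end{theorem}

We identify $V$ with $\Z/n\Z$ and work in $\Sigma_{k+1}(V)$. Every facet is $A_R$ for a unique separated $(k+1)$-set $A$. Let $b=\lceil n/2\rceil$, so that $b\ge k+3$ and $n-b\ge k+2$. Put
\[
D_0=\{1,3,\dots,k+1\}\cup\{b+1,b+3,\dots,b+k+1\}.
\]
This is a separated set of size $k+2$. Given $\gamma\in\Z/n\Z$, define the \emph{weight} of $S\subseteq V$ as $w(S)=\sum_{v\in S}v-\gamma\in\Z/n\Z$. For a $(k+2)$-set $F$, let
\[
D(F)=\{w(F\setminus v):v\in F\}=w(F)-F .
\]
Call $F$ \emph{exceptional} if $D(F)=D_0$. In that case $F=u-D_0$ with $u=w(F)$, so $u$ determines both $F$ and $\gamma$. There are thus at most $n$ pairs $(F,\gamma)$ with $F$ exceptional, and we can fix $\gamma$ so that there is at most one exceptional set.

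If there is one, call it $F_0$, and let $A_0$ be its $(k+1)$-subset of weight $1$. If there is none, all references to $A_0$ below are to be omitted. Declare the facet $A_R$ to be positive if $w(A)\in[1,b]$ and $A\ne A_0$, and negative otherwise. Let $\Delta$ be the equator of this signing.

\begin{lemma}\label{trig}
The complex $\Delta$ is the boundary of a neighborly $(2k+1)$-polytope with $n$ vertices, and it contains $\Sigma_k(V)$.
\end{lemma}

\begin{proof}
Let $H=(A_0)_R$, or $H=\emptyset$ if there is no $A_0$. For $v\in\Z$ and small $\delta>0$, put $t_v=2\pi v/n-\delta$ if the residue of $v$ is in $H$, and $t_v=2\pi v/n$ otherwise. With $u_a=(t_a+t_{a+1})/2$, we may take
\[
p_{A_R}(\tau)=\prod_{a\in A}\Big(\cos\frac{t_{a+1}-t_a}{2}-\cos(\tau-u_a)\Big).
\]
The part of degree $k+1$ of this trigonometric polynomial is $(-1)^{k+1}2^{-k}\cos\big((k+1)\tau-\sum_{a\in A}u_a\big)$. So for any $\varphi$ there is a functional $z$ that vanishes on $E_k$ and satisfies $z(p_{A_R})=\sin(\sum_{a\in A}u_a-\varphi)$ for all $A$. For a suitable $\varphi$, this becomes
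\[
z(p_{A_R})=\sin\Big(\frac{2\pi}{n}\big(w(A)-1\big)+\frac\delta2\big(2k+\tfrac32-|A_R\cap H|\big)\Big).
\]
The coefficient of $\delta$ is negative for $A=A_0$ and positive for all other $A$. Hence, for small $\delta$, the signs of these numbers are the prescribed ones, and Lemma \ref{section} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $A$ be a separated $(k+1)$-set. Each facet containing $A$ is $B_R$, where $B$ is obtained by decreasing some elements of $A$ by one. Thus $w(B)\in w(A)-[0,k+1]$, and the two extreme values occur only for $B=A$ and $B=A-1$. It follows that if $A\in\Delta$, then $A$ is of one of two kinds.
\begin{itemize}
\item \emph{Rising}: either $w(A)\in[1,k+1]$ and $A\ne A_0$, or $A=A_0+1$, which has weight $k+2$. Here $A_L$ is negative and $A_R$ is positive.
\item \emph{Falling}: $w(A)\in[b+1,b+k+1]$. Here $A_L$ is positive and $A_R$ is negative.
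\end{itemize}

Suppose that $F$ is a missing face of $\Delta$ of size $k+2$. Since $F\notin\Sigma_k(V)$, we can write $F=A\cup v$ with $A$ separated. If both neighbors of $v$ are in $A$, then $F\subseteq A_L\cap A_R$. These two facets have opposite signs, so $F\in\Delta$, a contradiction.

If exactly one neighbor of $v$ is in $A$, then $F$ contains a unique pair $\{a,a+1\}$. The sets $A'=F\setminus(a+1)$ and $A''=F\setminus a$ are separated faces of $\Delta$ with consecutive weights. The intervals $[1,k+2]$ and $[b+1,b+k+1]$ are not adjacent in $\Z/n\Z$, so $A'$ and $A''$ are both rising or both falling. Then $A'_R$ and $A''_L$ have opposite signs and both contain $F$. Again $F\in\Delta$.

Hence $F$ is separated, and $D(F)$ is a separated $(k+2)$-subset of $[1,k+2]\cup[b+1,b+k+1]$. Each of these intervals contains at most $k/2+1$ of its elements, and therefore exactly that many. In particular, $D(F)$ contains the progression $P=\{b+1,b+3,\dots,b+k+1\}$.

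If $k+2\notin D(F)$, then $D(F)=D_0$. So $F=F_0$ contains $A_0$, which is not a face of $\Delta$. This is impossible.

If $k+2\in D(F)$, then $F\supset A_0+1$. The set $D(F)\setminus\{k+2\}=w(F)-(A_0+1)$ is then a translate of $D_0\setminus\{1\}=w(F_0)-A_0$. The latter set consists of $P$ and the shorter progression $\{3,5,\dots,k+1\}$, at cyclic distance at least $3$ from each other. It therefore contains no translate of $P$ other than $P$ itself. Since $D(F)\setminus\{k+2\}$ contains $P$, the translation is trivial. But then $D(F)$ contains both $k+1$ and $k+2$, although it is separated. This last contradiction shows that $m_{k+1}(\Delta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement 1 implies statement 2, and statement 2 implies statement 3 by Theorem \ref{gap}. Assume statement 3, and let $r=n-2k-2$. If $r=1$, then $m=g=1$, and the cyclic polytope has this value. If $r\ge2$, then $g=G_k$, and every element of $\M_k$ is attained by a neighborly $(2k+1)$-polytope with $n$ vertices. The case $r=2$ is Proposition \ref{values}(1). For $r\ge3$, Proposition \ref{values}(2) leaves only the values $G_k-2i-1$ with $1\le i<\nu_k$ and, for even $k$, the value $0$. These are attained by Proposition \ref{odd} and Theorem \ref{zero}.
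\end{proof}

For example, if $k=2$ and $n=9$, then Proposition \ref{values} gives the values $1,2,4,6$, Proposition \ref{odd} gives $3$, and Theorem \ref{zero} gives $0$. This agrees with the enumeration reported in \cite[Remark 6.8]{NZ}.

Our results do not address the case $d=2k+2$ of \cite[Question 4.8]{NZ}, which concerns polytopes that are only nearly neighborly. We end with another problem outside the neighborly class, where Theorem \ref{gap} still applies but our constructions do not.

\begin{problem}
For a given $g$-vector, which values does $g_k-m_{k+1}$ take on simplicial $2k$-spheres? Are they all attained by polytopes?
\end{problem}

{\small
\begin{thebibliography}{99}
\bibitem{Adiprasito} K.~Adiprasito. Combinatorial Lefschetz theorems beyond positivity. arXiv:1812.10454.
\bibitem{BS} D.~Bayer and M.~Stillman. A criterion for detecting $m$-regularity. \emph{Invent. Math.} 87 (1987), 1--11.
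\bibitem{BL} L.~J.~Billera and C.~W.~Lee. A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes. \emph{J. Combin. Theory Ser. A} 31 (1981), 237--255.
\bibitem{BDDR} M.~Boij, E.~De Negri, A.~De Stefani, and M.~E.~Rossi. On the rate of generic Gorenstein $K$-algebras. arXiv:2304.14842.
\bibitem{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay Rings}. Revised edition, Cambridge University Press, 1998.
\bibitem{BE} D.~A.~Buchsbaum and D.~Eisenbud. Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3. \emph{Amer. J. Math.} 99 (1977), 447--485.
\bibitem{DRS} J.~A.~De Loera, J.~Rambau, and F.~Santos. \emph{Triangulations: Structures for Algorithms and Applications}. Springer, 2010.
\bibitem{Kalai} G.~Kalai. Polytope skeletons and paths. In \emph{Handbook of Discrete and Computational Geometry}, third edition, CRC Press, 2017.
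\bibitem{KX} K.~Karu and E.~Xiao. On the anisotropy theorem of Papadakis and Petrotou. \emph{Algebr. Comb.} 6 (2023), 1313--1330.
\bibitem{Mourrain} B.~Mourrain. A new criterion for normal form algorithms. In \emph{Proceedings of AAECC-13}, Lecture Notes in Comput. Sci. 1719, Springer, 1999.
\bibitem{MN} S.~Murai and E.~Nevo. On the generalized lower bound conjecture for polytopes and spheres. \emph{Acta Math.} 210 (2013), 185--202.
\bibitem{MNZ} S.~Murai, I.~Novik, and H.~Zheng. Affine stresses, inverse systems, and reconstruction problems. arXiv:2306.09816.
\bibitem{Nagel} U.~Nagel. Empty simplices of polytopes and graded Betti numbers. \emph{Discrete Comput. Geom.} 39 (2008), 389--410.
\bibitem{NZ} I.~Novik and H.~Zheng. Missing faces of neighborly and nearly neighborly polytopes and spheres. arXiv:2505.20699.
\bibitem{NZ1} I.~Novik and H.~Zheng. Simplicial spheres with $g_k=1$. arXiv:2601.10072.
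\bibitem{NZ2} I.~Novik and H.~Zheng. Lower bounds on the $g$-numbers of spheres without large missing faces. arXiv:2604.16905.
\bibitem{OT} S.~Oppermann and H.~Thomas. Higher-dimensional cluster combinatorics and representation theory. \emph{J. Eur. Math. Soc.} 14 (2012), 1679--1737.
\bibitem{Ottaviani} G.~Ottaviani. Symplectic bundles on the plane, secant varieties and L\"uroth quartics revisited. arXiv:math/0702151.
\bibitem{Padrol} A.~Padrol. Many neighborly polytopes and oriented matroids. \emph{Discrete Comput. Geom.} 50 (2013), 865--902.
\bibitem{PP} S.~A.~Papadakis and V.~Petrotou. The characteristic 2 anisotropicity of simplicial spheres. arXiv:2012.09815.
\bibitem{Shemer} I.~Shemer. Neighborly polytopes. \emph{Israel J. Math.} 43 (1982), 291--314.
\bibitem{Strassen} V.~Strassen. Rank and optimal computation of generic tensors. \emph{Linear Algebra Appl.} 52/53 (1983), 645--685.
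\bibitem{Williams} N.~J.~Williams. Quiver combinatorics for higher-dimensional triangulations. arXiv:2112.09189.
\end{thebibliography}
}
\end{document}
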